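\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Partial Matching under Translations]{Quasi-Polynomial Lower Bounds for Partial Matching under Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial-matching Voronoi diagram, studied by Rote in connection with point pattern matching, records which points of an $n$-point set are used when a translated pattern is matched into it with the least sum of squared distances. We prove that in the plane this diagram can have $n^{c\sqrt{\log n}}$ regions, which answers in the negative the question whether its complexity is polynomial. We also prove that in every dimension $d\geq2$ it can have $\exp\bigl(c_d(\log n)^{2-1/d}\bigr)$ regions.
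\end{abstract}

\maketitle

\section{Introduction}

Least-squares partial matching asks for an injection of a pattern of $k$ points into a set of $n\geq k$ points which minimizes the sum of the squared distances. When the pattern is translated, the image of the optimal injection changes, and the space of translations is divided into convex regions on which this image is constant. The resulting subdivision is known as the \textit{partial-matching Voronoi diagram}. Rote \cite{rote:10} proved that a line meets at most $k(n-k)+1$ of its regions, and raised the question whether the total number of regions is polynomial. Ben-Avraham, Henze, Jaume, Keszegh, Raz, Sharir and Tubis \cite{benavraham:18} obtained the upper bound $O\bigl(n^2k^{3.5}(e\ln k+e)^k\bigr)$ in the plane, while the known planar examples have on the order of $k^2(n-k)^2$ regions. If approximately optimal matchings are allowed, then diagrams of polynomial size exist, as was shown by Agarwal et al.\ \cite{agarwal:18}.

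The question lies between two well understood parts of parametric optimization. A matroid on $n$ elements whose weights depend linearly on $d$ parameters has only $O(n^{2d})$ regions of optimality, see, e.g., \cite{hausbrandtr:25,michiniw:26}. For shortest paths, in contrast, Carstensen \cite{carstensen:83} found examples with a single parameter and $n^{\Omega(\log n)}$ regions, which are built digit by digit on widely separated scales (see also \cite{mulmuleys:01,gajjarr:18}). In those examples the parameter acts on individual edges. In partial matching it acts only through the points which are used, and Rote's theorem rules out any such construction along a line.

In this paper we show that quasi-polynomial growth nevertheless occurs as soon as there are two parameters. Theorem~\ref{planethm} below gives planar point sets whose diagram has $n^{c\sqrt{\log n}}$ regions, and Theorem~\ref{spacethm} gives $\exp\bigl(c_d(\log n)^{2-1/d}\bigr)$ regions in $\R^d$. In particular, for every $\varepsilon>0$ there is a fixed dimension in which $n^{(\log n)^{1-\varepsilon}}$ regions are possible. We first reduce the problem to the construction of certain flow networks. We then introduce an operation on these networks which multiplies the number of regions by $2^{m^d}$, while the number of points on which the parameter acts is multiplied by only $2^{O(m)}$, up to an additive term. We do not improve the upper bound, and we do not know whether the exponent $2-1/d$ is the best possible.

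\section{Partial matchings}\label{matchingsection}

We begin by fixing the quantity to be estimated. Let $A,B\subset\R^d$ be finite sets with $k=|A|\leq|B|$. A \textit{matching} is an injection $f:A\to B$, and its cost at the translation $t\in\R^d$ is
$$
c_f(t)=\sum_{\alpha\in A}|\alpha+t-f(\alpha)|^2 .
$$
For a $k$-element subset $S$ of $B$ we put $c_S(t)=\min\{c_f(t):f(A)=S\}$. Thus $c_S(t)$ is the tropical (min-plus) determinant of the matrix of squared distances between $A+t$ and $S$. Expanding the squares gives
\begin{equation}\label{expand}
c_S(t)=c_S(0)-2\sum_{y\in S}\langle y,t\rangle+\Bigl(k|t|^2+2\sum_{\alpha\in A}\langle\alpha,t\rangle\Bigr),
\end{equation}
where the last term does not depend on $S$.

\begin{definition}
A $k$-element subset $S\subset B$ is \textit{essential} if there is $t\in\R^d$ such that $c_S(t)<c_{S'}(t)$ for all other $k$-element subsets $S'\subset B$. We denote by $N_d(n)$ the largest number of essential subsets over all $A,B\subset\R^d$ with $|A|\leq|B|\leq n$.
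\end{definition}

By \eqref{expand}, the translations which witness that $S$ is essential form an open convex polyhedron. This polyhedron is a region of the partial-matching Voronoi diagram, and different essential subsets give different regions.

\begin{remark}\label{repeat}
In proving lower bounds for $N_d(n)$ we may allow $A$ and $B$ to be indexed families with repeated points. Indeed, once a witness has been chosen for each essential subset, only finitely many strict inequalities are involved. They remain true when the points are moved slightly so as to become distinct.
\end{remark}

\section{Monotone networks}\label{networksection}

It is convenient to prescribe the optimal solutions first and to find the costs afterwards. For this purpose we use a parametric version of the monotone networks of Minty \cite{minty:60}. All graphs are finite and directed, and they may have parallel edges but no loops.

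\begin{definition}\label{netdef}
Let $P\subset\R^d$ be a finite set, whose elements are called \textit{states}. A \textit{network over $P$} is a graph whose vertices are divided into \textit{nodes} and \textit{terminals}, each terminal having degree one and being adjacent to a node, together with a \textit{potential} $\pi_v:P\to\R$ for every vertex $v$ and a \textit{current} $x_e:P\to\Z$ for every edge $e$. The \textit{voltage} of $e=(u,v)$ is $z_e=\pi_u-\pi_v$, and we require that
\begin{enumerate}
\item[(N1)] for every terminal $\tau$ there is a given vector $a_\tau\in\R^d$ with $\pi_\tau(p)=\langle a_\tau,p\rangle$;
\item[(N2)] at every node the total incoming current minus the total outgoing current does not depend on the state;
\item[(N3)] if $x_e(p)>x_e(p')$, then $z_e(p)>z_e(p')$.
\end{enumerate}
The network is \textit{separating} if the map $p\mapsto(x_e(p))_e$ is injective.
\end{definition}

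An edge incident with a terminal is called a \textit{lead}. The \textit{range} of an edge $e$ is $R_e=\max x_e-\min x_e$. The \textit{size} of a network is the sum of the ranges of all its edges, and its \textit{load} is the sum of the ranges of its leads.

\begin{example}\label{start}
Let $a=(1,0,\ldots,0)$ and $P=\{0,a\}$. Take a path $\tau\to v\to\tau'$ with $a_\tau=a$, $\pi_v=0$ and $a_{\tau'}=-a$, and let both edges carry the current $\langle a,p\rangle$. This is a separating network whose size and load are equal to $2$.
\end{example}

We may add a constant to a current, reverse an edge while changing the sign of its current, and delete the edges of range zero together with the vertices which become isolated. We may also \textit{split} an edge $e$ with $\min x_e=0$ into $R_e$ parallel edges, the $j$th of which carries the current $1$ if $x_e\geq j$ and $0$ otherwise. When a lead is split, each new lead receives its own copy of the terminal. These operations preserve (N1)--(N3), the size, the load, planarity and the property of being separating. They turn any network into a \textit{reduced} one, in which there are no isolated vertices and every current takes exactly the values $0$ and $1$.

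The usual energy identity shows that the state can be read off from the leads.

\begin{lemma}\label{energy}
In a separating network, any two distinct states give different currents on some lead.
\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference between the values at the two states, and let $o_v$ be the outgoing minus the incoming current at $v$. Then
$$
\sum_e\Delta x_e\,\Delta z_e=\sum_v\Delta\pi_v\,\Delta o_v .
$$
By (N3), every term on the left with $\Delta x_e\neq0$ is positive, and there is at least one such term. By (N2), the nodes contribute nothing on the right. Hence $\Delta o_\tau\neq0$ for some terminal $\tau$.
\end{proof}

Two further operations preserve the class of separating networks over $P$. An edge is \textit{subdivided} by inserting a node whose potential is the mean of the potentials of its ends, both halves keeping the current. A node $v$ with incident edges $e_1,\ldots,e_g$, listed in any order, is \textit{expanded} by replacing it with a path $v_1\to\cdots\to v_g$ and attaching $e_h$ to $v_h$. The edge $(v_h,v_{h+1})$ is given the net current $\xi_h$ which enters $v$ through $e_1,\ldots,e_h$, and we put
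$$
\pi_{v_1}=\pi_v,\qquad \pi_{v_{h+1}}=\pi_{v_h}-\eta\,\xi_h
$$
with $\eta>0$. Then (N2) holds, the new edges satisfy (N3), and so do the old ones if $\eta$ is small enough.

\section{Geometric realization}\label{realsection}

In this section we convert networks into point sets. The terminals have to be placed at prescribed positions, and in the plane this is made possible by the following theorem of Pach and Wenger.

\begin{theorem}[\cite{pachw:01}]\label{pw}
Every simple planar graph with $N$ vertices has a drawing without crossings in which the vertices are mapped to arbitrarily prescribed distinct points and every edge is a polygonal arc with $O(N)$ bends.
\end{theorem}

Property \eqref{gabriel} in the next lemma says that every edge is a Gabriel edge \cite{gabriels:69} in the strict sense.

\begin{lemma}\label{drawing}
Let $d\geq2$, and suppose that there is a separating network of size $s\geq1$ over $P\subset\R^d$, which is planar if $d=2$. Then there is a separating network over $P$ of size $O(s^4)$, all of whose leads have range one, together with distinct points $y_v\in\R^d$ indexed by its vertices and a linear map $p\mapsto\tilde p$ of $\R^d$, such that $\pi_\tau(p)=\langle y_\tau,\tilde p\rangle$ for every terminal $\tau$, and
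\begin{equation}\label{gabriel}
\Bigl|y_{v'}-\frac{y_u+y_v}{2}\Bigr|>\frac{|y_u-y_v|}{2}
\end{equation}
for every edge $(u,v)$ and every vertex $v'\neq u,v$.
\end{lemma}

\begin{proof}
We reduce the network and subdivide every edge once, which gives a simple graph with $O(s)$ vertices and edges. Since (N3) consists of finitely many strict inequalities, we may perturb the vectors $a_\tau=(a_\tau^1,\ldots,a_\tau^d)$ so that their first coordinates are distinct. Place the terminal $\tau$ at $(a_\tau^1,0,\ldots,0)$, and the nodes at further distinct points of the first coordinate axis. We will draw the edges by means of segments parallel to the axes.

Suppose first that $d=2$, and take a drawing given by Theorem~\ref{pw}. By adding a bend to each edge and moving the bends slightly, we may assume that no bend and no segment lies on the axis. We subdivide the edges at the points where they cross the axis. The graph now has $O(s^2)$ vertices and edges, all vertices are on the axis, and each edge runs in the upper or in the lower half-plane. Two edges in the same half-plane do not have interlacing ends.

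Expand every node into a path placed on a short interval of the axis. From left to right we attach first the edges going to the left, in increasing order of the distance between their ends, and then the edges going to the right, in decreasing order of this distance. After this, any two edges in the same half-plane have four distinct ends, and they span nested or disjoint intervals. We redraw the edge with ends $\lambda<\lambda'$ as the polygonal arc through
$$
(\lambda,0),\quad(\lambda,\pm(\lambda'-\lambda)),\quad(\lambda',\pm(\lambda'-\lambda)),\quad(\lambda',0),
$$
where the sign is that of its half-plane. These arcs are pairwise disjoint.

If $d\geq3$, we expand the nodes along the axis at once, in any order, and number the edges which do not belong to the new paths by $h=1,2,\ldots$. The $h$th edge, with ends $\lambda$ and $\lambda'$, is drawn in $\R^3\subset\R^d$ through
$$
(\lambda,0,0),\ (\lambda,h,0),\ (\lambda,h,1),\ (\lambda',h,1),\ (\lambda',h,0),\ (\lambda',0,0).
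$$
Again these arcs are pairwise disjoint.

In both cases let $X_i$ be the set of the $i$th coordinates of all vertices and bends, so that $|X_i|=O(s^2)$. Subdivide the edges at all points of the grid $X_1\times\cdots\times X_d$ through which they pass, and let $y_v$ be the position of $v$. The edges created by the expansions are not subdivided, and their ranges add up to $O(s^2)$, since a node of degree $g$ contributes at most $g^2$. There are $O(s^4)$ other edges, each of range one.

Every edge now joins two grid points which are consecutive in some direction $i$. Apart from these two points, the closed ball having the edge as a diameter lies strictly between two consecutive hyperplanes of the grid orthogonal to that direction. Hence \eqref{gabriel} holds. Finally, move each terminal to $y_\tau=(a_\tau^1,\eta a_\tau^2,\ldots,\eta a_\tau^d)$, where $\eta>0$ is so small that the points remain distinct and \eqref{gabriel} is preserved, and put $\tilde p=(p^1,p^2/\eta,\ldots,p^d/\eta)$.
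\end{proof}

We can now pass to matchings. As is usual for least-squares assignments (see \cite{aurenhammerha:98}), optimality will be certified by additive weights on the points of $B$.

\begin{proposition}\label{realization}
Let $d\geq2$. If there is a separating network of size $s\geq1$ over $P\subset\R^d$, which is planar if $d=2$, then $N_d(Cs^4)\geq|P|$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Take the network and the points of Lemma~\ref{drawing}, and normalize the currents by $\min x_e=0$. By (N3), for every edge $e$ and every $j\in\{1,\ldots,R_e\}$ there is $\theta_{e,j}\in\R$ such that
\begin{equation}\label{threshold}
z_e(p)>\theta_{e,j}\ \text{ if }x_e(p)\geq j,\qquad z_e(p)<\theta_{e,j}\ \text{ if }x_e(p)<j.
\end{equation}
Let $\mu>0$ be small, and put $\mu_v=\mu$ for the nodes and $\mu_v=0$ for the terminals. For $e=(u,v)$ let $\alpha_{e,j}$ be the unique point of the line through $y_u$ and $y_v$ which satisfies
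\begin{equation}\label{alpha}
|\alpha_{e,j}-y_u|^2+\mu_u-|\alpha_{e,j}-y_v|^2-\mu_v=-\mu^2\theta_{e,j}.
\end{equation}
It tends to $(y_u+y_v)/2$ as $\mu\to0$. Let $A$ be the family of all the points $\alpha_{e,j}$.

In the state $p$ we send $\alpha_{e,j}$ to the head of $e$ if $x_e(p)\geq j$, and to the tail of $e$ otherwise. A vertex $v$ then receives
$$
\sum_{e\text{ entering }v}x_e(p)+\sum_{e\text{ leaving }v}\bigl(R_e-x_e(p)\bigr)
$$
points. For a node this is a number $n_v$ independent of $p$, by (N2). For a terminal it is $0$ or $1$, and it determines the current on the lead. Let $B$ consist of $n_v$ copies of $y_v$ for each node $v$, and of one copy of $y_\tau$ for each terminal $\tau$. Then $|A|\leq|B|=O(s^4)$, and our rule gives a matching $f_p$ whose image $S_p$ contains all the points of $B$ at the nodes. By Lemma~\ref{energy} the sets $S_p$ are distinct. In view of Remark~\ref{repeat}, it remains to show that each of them is essential.

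Fix $p$, and put
$$
t=-\tfrac12\mu^2\tilde p,\qquad \omega_v=\mu_v+\mu^2\bigl(\pi_v(p)-\langle y_v,\tilde p\rangle\bigr).
$$
The weight $\omega_v$ vanishes at the terminals, and it is positive at the nodes if $\mu$ is small. For $\alpha\in A$ we have
\begin{equation}\label{weighted}
|\alpha+t-y_v|^2+\omega_v=|\alpha-y_v|^2+\mu_v+\mu^2\pi_v(p)+\bigl(|t|^2+2\langle\alpha,t\rangle\bigr).
\end{equation}
Let $\alpha=\alpha_{e,j}$. If $\mu$ is small, then by \eqref{gabriel} the minimum of \eqref{weighted} over all vertices $v$ can only be attained at an end of $e$. By \eqref{alpha}, the value at the tail minus the value at the head is $\mu^2(z_e(p)-\theta_{e,j})$. Hence, by \eqref{threshold}, the minimum is attained only at the vertex to which $\alpha$ is sent in the state $p$. As $P$ is finite, one value of $\mu$ serves for all states.

Give each point of $B$ the weight of its vertex, and write $\omega(S)$ for the total weight of $S\subset B$. For every matching $f$ we obtain
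$$
c_f(t)+\omega(f(A))\geq c_{f_p}(t)+\omega(S_p).
$$
Equality holds only if $f$ and $f_p$ send each point to the same vertex, in which case $f(A)=S_p$. Since $\omega(f(A))\leq\omega(B)=\omega(S_p)$, it follows that $c_f(t)>c_{f_p}(t)$ whenever $f(A)\neq S_p$.
\end{proof}

\section{Compensators}\label{compsection}

We wish to make a network repeat its behaviour on many distant translates of its set of states. Translating the states by $\xi$ changes the potential of a terminal by $\langle a_\tau,\xi\rangle$, and this change has to be cancelled along the lead. In this section we describe the auxiliary networks which do so.

Fix an integer $m\geq1$, and put $w=2^m$. For $q\geq0$ let $I_q=\{1,\ldots,m\}^q$, ordered lexicographically, so that $I_0$ has one element. We denote by
$$
\Sigma_q=\{0,\ldots,w-1\}^{I_q},\qquad L_q=|\Sigma_q|=2^{m^{q+1}},
$$
the set of \textit{digit strings} and their number. A function $\varphi:I_q\to\R$ is \textit{affine} if $\varphi(l)=\langle a,(1,l)\rangle$ for some $a\in\R^{q+1}$. For an arbitrary $\varphi:I_q\to\R$ and $\sigma,\sigma'\in\Sigma_q$ we write $\sigma\succ_\varphi\sigma'$ if the sequence
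$$
\bigl(\varphi(l)(\sigma_l-\sigma'_l)\bigr)_{l\in I_q}
$$
has a non-zero term and its first such term is positive. This is the case, for instance, if $\varphi$ is positive on an initial segment of $I_q$ on which $\sigma$ is lexicographically greater than $\sigma'$.

\begin{definition}\label{formaldef}
A \textit{formal network of depth $q$} is a graph with nodes and terminals as in Definition~\ref{netdef}, together with potentials $\varphi_v:I_q\to\R$ and currents $x_e:\Sigma_q\to\Z$. The voltage of $e=(u,v)$ is $z_e=\varphi_u-\varphi_v$, and we require that
\begin{enumerate}
\item[(F1)] the potentials of the terminals are affine;
\item[(F2)] at every node the net incoming current does not depend on $\sigma$;
\item[(F3)] if $x_e(\sigma)>x_e(\sigma')$, then $\sigma\succ_{z_e}\sigma'$.
\end{enumerate}
An edge $e$ is \textit{rigid} if $x_e(\sigma)=x_e(\sigma')$ implies that $z_e(l)(\sigma_l-\sigma'_l)=0$ for all $l\in I_q$.
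\end{definition}

Ranges, size, load and the property of being separating are defined as before, and leads can be reversed and split as in Section~\ref{networksection}.

\begin{definition}
Let $(g_i,h_i)$, $1\leq i\leq D$, be pairs of affine functions on $I_q$. A \textit{compensator} for these pairs is a formal network of depth $q$ with $D$ distinguished vertex-disjoint directed paths, called \textit{channels}. The channels consist of nodes and rigid edges, and the $i$th one starts at a node of potential $g_i$ and ends at a node of potential $h_i$.
\end{definition}

\begin{example}\label{counter}
Take a path $\tau\to v\to\tau'$ with the constant potentials $1$, $0$ and $-1$, and let the current on both edges be the lexicographic rank of $\sigma$. This is a separating formal network with two leads of range $L_q-1$, which we call the \textit{counter}. Any compensator becomes separating when the counter is added as a new component.
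\end{example}

Let $\cN$ be a reduced network over $P\subset\R^{q+1}$, and let $e_i=(u_i,v_i)$, $1\leq i\leq D$, be distinct edges of $\cN$ which include all its leads. Put $\gamma_v(l)=\langle a_v,(1,l)\rangle$ if $v$ is a terminal of $\cN$, and $\gamma_v=0$ if $v$ is a node. Let $\cC$ be a compensator for the pairs $(\gamma_{u_i},\gamma_{v_i})$. To \textit{insert} $\cC$ into $\cN$, we take the disjoint union of the two graphs and replace each $e_i$ by two \textit{connecting edges}, one from $u_i$ to the start of the $i$th channel and one from the end of this channel to $v_i$.

\begin{lemma}\label{insertion}
If $\cN$ and $\cC$ are separating, then the graph obtained by insertion carries a separating network with $L_q|P|$ states. The connecting edges and the remaining edges of $\cN$ have range one. An edge of range $R$ in $\cC$ has range at most $2R+1$ if it lies on a channel, and range $2R$ otherwise.
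\end{lemma}

\begin{proof}
Let $\Gamma$ be large, and put $\Gamma_l=\Gamma^{\kappa(l)}$, where $\kappa(l)$ is the number of elements $l'\geq l$ of $I_q$. For $\varphi:I_q\to\R$ write $\varphi[\sigma]=\sum_l\Gamma_l\varphi(l)\sigma_l$. Then
\begin{equation}\label{limit}
\sigma\succ_\varphi\sigma'\quad\text{implies}\quad \varphi[\sigma]-\varphi[\sigma']\to+\infty\ \text{ as }\Gamma\to\infty .
\end{equation}
The new states are the points
$$
p+\sum_{l\in I_q}\Gamma_l\,\sigma_l\,(1,l),\qquad p\in P,\quad\sigma\in\Sigma_q .
$$
They are distinct for large $\Gamma$, as is seen by applying \eqref{limit} with $\varphi=1$ to their first coordinates.

A vertex $v$ of $\cN$ is given the potential $\pi_v(p)+\gamma_v[\sigma]$, and a vertex $v$ of $\cC$ outside the channels is given the potential $\varphi_v[\sigma]$. This ensures (N1) for the terminals of both graphs. The $i$th channel and its connecting edges form a path from $u_i$ to $v_i$, say with $n_i$ edges. The node $v$ at distance $j$ from $u_i$ on this path is given the potential
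$$
\varphi_v[\sigma]+\pi_{u_i}(p)-\frac{j}{n_i}\,z_{e_i}(p).
$$
The remaining edges of $\cN$ keep their currents, the currents of $\cC$ are doubled, and in addition the current $x_{e_i}(p)$ is sent along the path from $u_i$ to $v_i$. Then (N2) holds, and the ranges are as stated.

We check (N3). A remaining edge of $\cN$ joins two nodes, and so its voltage is unchanged. A connecting edge has the current $x_{e_i}(p)$ and the voltage $z_{e_i}(p)/n_i$. An edge $e$ of $\cC$ outside the channels has the current $2x_e(\sigma)$ and the voltage $z_e[\sigma]+O(1)$, where the error term is independent of $\Gamma$, and so (F3) and \eqref{limit} apply. Finally, an edge $e$ of the $i$th channel has the current and the voltage
$$
2x_e(\sigma)+x_{e_i}(p)\qquad\text{and}\qquad z_e[\sigma]+z_{e_i}(p)/n_i .
$$
Suppose that this current is greater at $(p,\sigma)$ than at $(p',\sigma')$. Since $x_{e_i}$ takes only the values $0$ and $1$, we have $x_e(\sigma)\geq x_e(\sigma')$. If the inequality is strict, we use (F3) and \eqref{limit} again. Otherwise $z_e[\sigma]=z_e[\sigma']$ by rigidity, and $x_{e_i}(p)>x_{e_i}(p')$, so that (N3) for $e_i$ applies. There are finitely many conditions, and hence they all hold for large $\Gamma$.

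The new currents determine all the currents of $\cN$, and therefore also those of $\cC$. Thus they determine $p$ and $\sigma$.
\end{proof}

\section{Lower bound in the plane}\label{planesection}

We now come to the main result. For comparison, we first state the theorem of Rote.

\begin{theorem}[Rote \cite{rote:10}]\label{rotethm}
If $|A|=k$ and $|B|=n$, then a line meets the interiors of at most $k(n-k)+1$ regions of the partial-matching Voronoi diagram.
\end{theorem}

The whole plane can contain far more regions than this suggests.

\begin{theorem}\label{planethm}
There is a constant $c>0$ such that
$$
N_2(n)\geq\exp\bigl(c(\log n)^{3/2}\bigr)
$$
for all sufficiently large $n$.
\end{theorem}

Before the proof we describe the potentials along a channel, in a form which will also be used in the next section. Let $q\geq1$, and call $\{l\in I_q:l_1=j\}$ the $j$th \textit{block}. A number $r\in\{1,\ldots,w-1\}$ is called a \textit{row}, and it is of \textit{type} $j\in\{1,\ldots,m\}$ if it is an odd multiple of $2^{j-1}$. In this case we put $r^{\pm}=r\pm2^{j-1}$. Each of $r^-$ and $r^+$ is equal to $0$, to $w$, or to a row of type greater than $j$.

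\begin{lemma}\label{ruler}
Let $b_0,\ldots,b_w$ be real functions on $I_q$. For $0\leq r\leq w-1$ let $\Phi_r$ be the function which, for each $j$, agrees on the $j$th block with $b_{r'}$, where $r'$ is the multiple of $2^j$ nearest to $r+\frac12$. Then $\Phi_0=b_0$ and $\Phi_{w-1}=b_w$. If $r$ is a row of type $j$, then
\begin{enumerate}
\item[(i)] $\Phi_{r-1}=\Phi_r=b_r$ on the blocks preceding the $j$th;
\item[(ii)] $\Phi_{r-1}=b_{r^-}$ and $\Phi_r=b_{r^+}$ on the $j$th block;
\item[(iii)] $\Phi_{r-1}=\Phi_r$ on the blocks following the $j$th.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq j'\leq m$, the multiples of $2^{j'}$ nearest to $\frac12$ and to $w-\frac12$ are $0$ and $w$. If $j'<j$, then $r$ is itself a multiple of $2^{j'}$, which gives (i). The multiple of $2^{j'}$ nearest to a real number changes exactly when this number passes an odd multiple of $2^{j'-1}$, which gives (ii) and (iii).
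\end{proof}

To preserve planarity we will insert the compensator along a curve. All drawings below are polygonal and without crossings.

\begin{definition}
A \textit{transversal} of a network drawn in the plane is a simple polygonal arc which avoids the vertices, meets each edge in at most one point and crosses it there, and meets every lead. Its \textit{weight} is the sum of the ranges of the edges which it meets.
\end{definition}

\begin{lemma}\label{step}
Suppose that a separating network of size $s$ over $P\subset\R^2$ is drawn in the plane with a transversal of weight $D\geq1$. Then there is a separating network over a set of $w^m|P|$ points of $\R^2$, drawn in the plane with a transversal, whose size $s'$ and weight $D'$ satisfy
$$
D\leq D'\leq6w^2D+4w^{m+1},\qquad s'\leq s+D'+4w^{m+1}D .
$$
\end{lemma}

\begin{proof}
We reduce the network, drawing the split edges side by side. The transversal then meets exactly $D$ edges $e_1,\ldots,e_D$. After a piecewise linear homeomorphism of the plane, a thin neighbourhood of the transversal becomes the rectangle
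$$
Q=[-1,D+3]\times[-1,w],
$$
and the part of the drawing inside $Q$ consists of the segments $\{i\}\times[-1,w]\subset e_i$. By reversing edges and replacing $x_{e_i}$ by $1-x_{e_i}$ where necessary, we direct all the $e_i$ upwards. Let $(g_i,h_i)$ be the pairs of affine functions on $I_1=\{1,\ldots,m\}$ which are required for insertion into these edges. We will construct a compensator for them inside $Q$.

Put $b_{0,i}=g_i$ and $b_{w,i}=h_i$. We define affine functions $b_{r,i}$ and $b'_{r,i}$ for the rows $r$ in decreasing order of type. If $r$ is of type $j$, then the numbers
$$
\beta^\pm_{r,i}=b_{r^\pm,i}(j),\qquad \varepsilon_{r,i}=\sgn(\beta^-_{r,i}-\beta^+_{r,i})\in\{-1,0,1\}
$$
are already known. Choose $K_r>\max_i\max\{|\beta^-_{r,i}|,|\beta^+_{r,i}|\}$, and put
\begin{equation}\label{bdef}
\begin{split}
b_{r,i}(l)&=-\varepsilon_{r,i}K_r-6iK_r(j-l),\\
b'_{r,i}(l)&=\varepsilon_{r,i}K_r-(6i-3)K_r(j-l).
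\end{split}
\end{equation}

The $i$th channel is a path $v_{0,i}\to\cdots\to v_{w-1,i}$. The potential of $v_{r,i}$ is the function $\Phi_r$ which Lemma~\ref{ruler} associates with $b_{0,i},\ldots,b_{w,i}$, so that the ends of the channel have the potentials $g_i$ and $h_i$. For each row $r$, of type $j$, and each $i$ we add a node $u_{r,i}$, whose potential is $b'_{r,i}(l)$ for $l<j$, is $(\varepsilon_{r,i}K_r+\beta^-_{r,i})/2$ for $l=j$, and is $0$ for $l>j$. Let
$$
\rho_j(\sigma)=\sum_{l<j}\sigma_l\,w^{j-l}.
$$

The edges belonging to the row $r$ are listed in the following table. The symbol $[b]$ stands for a new terminal of potential $b$, and we omit the indices of $K_r$, $\varepsilon_{r,i}$ and $\beta^\pm_{r,i}$ where no confusion can arise. The first four lines are used for $1\leq i\leq D$, and the fifth for $1\leq i<D$. The voltages are obtained from \eqref{bdef} and Lemma~\ref{ruler}, and an asterisk marks a value which is not needed.
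$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{edge}&\text{current}&\text{voltage at }l<j&\text{voltage at }j\\ \hline
{[b'_{r,i}]}\to u_{r,i}&\varepsilon\sigma_j&0&(\varepsilon K-\beta^-)/2\\
u_{r,i}\to v_{r-1,i}&\rho_j+\varepsilon\sigma_j&K\bigl(3(j-l)+2\varepsilon\bigr)&(\varepsilon K-\beta^-)/2\\
v_{r-1,i}\to v_{r,i}&\varepsilon\sigma_j&0&\beta^--\beta^+\\
v_{r,i}\to[b_{r,i}]&\varepsilon\sigma_j&0&\varepsilon K+\beta^+\\
v_{r-1,i}\to u_{r,i+1}&\rho_j&K\bigl(3(j-l)-\varepsilon_{r,i}-\varepsilon_{r,i+1}\bigr)&*\\
{[b'_{r,1}+1]}\to u_{r,1}&\rho_j&1&*\\
v_{r-1,D}\to[b_{r,D}-1]&\rho_j&1&*
\end{array}
$$

Condition (F1) is clear. The currents are obtained by sending $\varepsilon_{r,i}\sigma_j$ along the path formed by the first four lines, for each $i$, and $\rho_j$ along the single path
\begin{equation}\label{longpath}
[b'_{r,1}+1]\to u_{r,1}\to v_{r-1,1}\to u_{r,2}\to\cdots\to v_{r-1,D}\to[b_{r,D}-1].
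\end{equation}
All these paths join terminals, and so (F2) holds.

To verify (F3), note that if $\varepsilon\neq0$, then the four displayed voltages at $j$ have the sign of $\varepsilon$. This settles the edges with the current $\varepsilon\sigma_j$, whose voltages vanish for $l<j$. The edges of \eqref{longpath} have positive voltage at every $l<j$, and $\rho_j$ is $w$ times the lexicographic rank of $(\sigma_1,\ldots,\sigma_{j-1})$. This settles the edges with the current $\rho_j$. Finally, suppose that $\rho_j+\varepsilon\sigma_j$ is greater at $\sigma$ than at $\sigma'$. Since $|\sigma_j-\sigma'_j|<w$, either $\rho_j(\sigma)>\rho_j(\sigma')$, or the first $j-1$ digits agree and $\varepsilon(\sigma_j-\sigma'_j)>0$. In both cases (F3) follows.

By Lemma~\ref{ruler}, the voltage of the channel edge $(v_{r-1,i},v_{r,i})$ vanishes at every $l\neq j$, and it also vanishes at $j$ if $\varepsilon=0$. Hence this edge is rigid, and we have a compensator. We add the counter of Example~\ref{counter} and apply Lemma~\ref{insertion}, which gives a separating network with $w^m|P|$ states.

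We now draw this network. Place $v_{r,i}$ at $(i,r)$ and $u_{r,i}$ at $(i-\frac12,r-1)$. Place the terminals
$$
[b'_{r,i}],\qquad[b_{r,i}],\qquad[b'_{r,1}+1],\qquad[b_{r,D}-1]
$$
at the respective points
$$
\bigl(i-\tfrac12,r-\tfrac13\bigr),\quad\bigl(i+\tfrac15,r+\tfrac23\bigr),\quad\bigl(\tfrac14,r-\tfrac13\bigr),\quad\bigl(D+\tfrac12,r-\tfrac13\bigr).
$$
Place the node of the counter at $(D+1,0)$, and its terminals at $(D+1,\frac23)$ and $(D+\frac32,\frac23)$. The edges of the compensator are drawn as segments, and the connecting edges follow what is left of the $e_i$. The channels are then vertical, the inner edges of the paths \eqref{longpath} are horizontal and lie at integer heights, and every lead of the compensator rises from an integer height by $\frac23$. There are no crossings.

The new transversal consists of the segments $[0,D+2]\times\{r+\frac12\}$, $-1\leq r\leq w-1$, joined by vertical segments alternately at their right and left ends. It crosses exactly once each channel edge, each connecting edge and each lead of the compensator, and it meets no other edge. Since the old terminals are now attached by connecting edges, it meets all the leads. The connecting edges alone give $D'\geq D$.

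It remains to add up the ranges given by Lemma~\ref{insertion}. For each $i$, the channel and its connecting edges contribute at most $(w-1)(2w-1)+2\leq2w^2$ to $D'$, and the leads at $[b_{r,i}]$ and $[b'_{r,i}]$ contribute at most $4w^2$. There are $2w$ other leads in the compensator, each of range less than $2w^m$. This proves the upper bound for $D'$. The only new edges missed by the transversal are the horizontal ones. There are fewer than $2wD$ of them, each of range less than $2w^m$, which proves the bound for $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planethm}]
The network of Example~\ref{start} has a drawing with a transversal of weight $D_0=2$. Apply Lemma~\ref{step} to it $m$ times, and let $D_j$ be the weight after $j$ steps. Since $D_{j+1}+w^{m+1}\leq6w^2(D_j+w^{m+1})$ and $w=2^m$, we have
$$
D_j\leq(6w^2)^m(2+w^{m+1})=2^{O(m^2)},\qquad 0\leq j\leq m .
$$
The final network is therefore planar and separating, has size $2^{O(m^2)}$, and has at least $w^{m^2}=2^{m^3}$ states. By Proposition~\ref{realization} there is an absolute constant $C_1$ such that
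$$
N_2\bigl(2^{C_1m^2}\bigr)\geq2^{m^3}
$$
for all $m\geq1$. Taking the largest $m$ with $2^{C_1m^2}\leq n$ completes the proof.
\end{proof}

\begin{remark}
The saving in Lemma~\ref{step} comes from the term $-6iK_r(j-l)$ in \eqref{bdef}. It vanishes at the digit $j$ which the row has to handle, but for all earlier digits it puts the $D$ channels at successively lower potentials. One current of large range can therefore pass through all the channels in turn, and only its two ends contribute to the weight. This is why $w^{m+1}$ enters the bound for $D'$ as a summand rather than as a factor. With a single parameter no such term is available, in agreement with Theorem~\ref{rotethm}.
\end{remark}

\section{Lower bound in higher dimensions}\label{spacesection}

If $q\geq2$, then the affine function $j-l_1$ vanishes on a whole block of $I_q$. A row can thus contain a compensator of depth $q-1$ in place of a single digit, and this leads to the following extension of Theorem~\ref{planethm}.

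\begin{theorem}\label{spacethm}
For every $d\geq2$ there is a constant $c_d>0$ such that
$$
N_d(n)\geq\exp\bigl(c_d(\log n)^{2-1/d}\bigr)
$$
for all sufficiently large $n$.
\end{theorem}

Planarity plays no role for $d\geq3$, so that only the load and the size have to be controlled. Put $F_0=2w$, $G_0=0$, $H_0=3w$, and
$$
F_q=5wF_{q-1},\qquad G_q=L_q(G_{q-1}+1),\qquad H_q=w(H_{q-1}+6L_qF_{q-1}).
$$
For fixed $q$ we have
\begin{equation}\label{orders}
F_q=2^{O(m)},\qquad G_q\leq2^{O(m^{q+1})},\qquad H_q=2^{O(m^{q+1})}.
\end{equation}

\begin{lemma}\label{deep}
For any $D\geq1$ pairs of affine functions on $I_q$ there is a compensator of load at most $F_q(D+G_q)$ and size at most $H_q(D+G_q)$, each of whose channels has $(w-1)^q$ edges.
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=0$, then $g_i$ and $h_i$ are numbers. Let $\varepsilon_i=\sgn(g_i-h_i)$, and let $K$ exceed all the $|g_i|$ and $|h_i|$. For each $i$ take a path of three edges between two terminals, with the potentials $\varepsilon_iK$, $g_i$, $h_i$, $-\varepsilon_iK$ and the current $\varepsilon_i\sigma$. Its middle edge is the required channel.

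Let $q\geq1$, and write $l=(l_1,l')$ with $l'\in I_{q-1}$. Put
$$
L=L_q,\qquad E=\lceil D/L\rceil,\qquad T=F_{q-1}(E+G_{q-1}).
$$
By adding pairs $(0,0)$ we may assume that there are $LE$ pairs, and we divide their indices into batches $\nu=1,\ldots,L$ of $E$ indices each. Put $b_{0,i}=g_i$ and $b_{w,i}=h_i$. As before, we treat the rows in decreasing order of type.

Let $r$ be a row of type $j$. For each batch $\nu$ let $\cC_{r,\nu}$ be a compensator of depth $q-1$, given by the induction hypothesis, for the pairs
$$
\bigl(b_{r^-,i}(j,\cdot\,),\ b_{r^+,i}(j,\cdot\,)\bigr),\qquad i\text{ in the batch }\nu .
$$
We regard its potentials as functions on the $j$th block, and its currents as functions of the digits in that block. By deleting, splitting and reversing leads, we arrange that it has at most $T$ leads, which are directed away from the terminals and carry currents with the values $0$ and $1$. Choose $K_r>0$ greater than all the numbers $|\varphi_\tau(l')|$, where $\tau$ is a terminal of some $\cC_{r,\nu}$, and put
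$$
b_{r,i}(l)=\chi_{r,\nu}(l):=-4\nu K_r(j-l_1),\qquad i\text{ in the batch }\nu .
$$

When all rows have been treated, let $\Phi_{r,i}$ be the functions associated with $b_{0,i},\ldots,b_{w,i}$ by Lemma~\ref{ruler}. We extend the potentials of the nodes of $\cC_{r,\nu}$ to $I_q$ as follows. On the blocks preceding the $j$th they are all equal to $\chi_{r,\nu}$. On the blocks following the $j$th they are equal to $\Phi_{r,i}$ for the nodes of the channel with index $i$, and to $0$ for the other nodes. By Lemma~\ref{ruler}, this channel now runs from the potential $\Phi_{r-1,i}$ to the potential $\Phi_{r,i}$. We may therefore identify its end with the start of the corresponding channel in the row $r+1$, if $r<w-1$. In this way we obtain a path of $(w-1)^q$ edges from the potential $g_i$ to the potential $h_i$.

The voltage of an edge between two nodes of $\cC_{r,\nu}$ vanishes on the blocks preceding the $j$th, and so (F3) still holds for it. For a channel edge the voltage also vanishes on the following blocks, and so the edge is still rigid.

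It remains to take care of the terminals. Let $\rho<L$ be the lexicographic rank of the string of digits in the blocks preceding the $j$th. Consider a lead $(\tau,v)$ of $\cC_{r,\nu}$ with current $x$. We give $\tau$ the affine potential
$$
\psi_\tau(l)=\varphi_\tau(l')+\chi_{r,\nu}(l)+K_r(j-l_1),
$$
which agrees with $\varphi_\tau$ on the $j$th block. We subdivide the lead by a node $u$, whose potential is $\psi_\tau$ on the preceding blocks, $(\varphi_\tau+\varphi_v)/2$ on the $j$th block, and $0$ on the following blocks. The edge $(\tau,u)$ keeps the current $x$, and it satisfies (F3). The edge $(u,v)$ is given the current $2\rho+x$. Its voltage on the preceding blocks is $\varphi_\tau(l')+K_r(j-l_1)>0$, and on the $j$th block it is half of the former voltage. If $2\rho+x$ increases, then either $\rho$ increases, or the preceding digits are unchanged and $x$ increases. Hence this edge satisfies (F3) as well.

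Number the leads of each $\cC_{r,\nu}$ starting from $1$. For each row $r$ and each number which occurs in it, take the edges $(u,v)$ arising from the leads with this number, in increasing order of $\nu$. Join the head of each of them to the tail of the next by a new edge with the current $2\rho$. If the two batches are $\nu<\nu'$, and $\tau'$ is the terminal of the second lead, then on the preceding blocks the new edge has the voltage
$$
\bigl(4(\nu'-\nu)-1\bigr)K_r(j-l_1)-\varphi_{\tau'}(l')>0 .
$$
Complete the resulting path by two leads with the current $2\rho$. The first comes from a terminal of potential $\psi_\tau+1$, where $\tau$ belongs to the first edge of the path, and the second goes to a terminal of potential $\chi_{r,\nu}-1$, where $\nu$ is the batch of the last edge. Their voltages are equal to $1$ on the preceding blocks. Thus all the new edges satisfy (F3). Since the added currents run along paths between terminals, (F2) holds, and we have a compensator.

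Each row contributes at most $LT+2T\cdot2L=5LT$ to the load. To the size it contributes at most $LH_{q-1}(E+G_{q-1})$ from the $\cC_{r,\nu}$, and at most $6L^2T$ from the remaining edges, of which there are at most $(2L+1)T$, each of range less than $2L$. There are fewer than $w$ rows, and $L(E+G_{q-1})\leq D+G_q$. This gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spacethm}]
By Theorem~\ref{planethm} we may assume that $d\geq3$. Let $q=d-1$, so that $L_q=2^{m^d}$. The implied constants below depend only on $d$.

Given a separating network over a subset of $\R^d$, of size $s$ and load $D\geq1$, we reduce it and insert into its $D$ leads the compensator of Lemma~\ref{deep}, with the counter added. By Lemma~\ref{insertion} the number of states is multiplied by $2^{m^d}$, and by \eqref{orders} the new load and size satisfy
\begin{align*}
D'&\leq D+2F_q(D+G_q)+4L_q\leq2^{O(m)}D+2^{O(m^d)},\\
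s'&\leq s+(w^q+2)D+2H_q(D+G_q)+4L_q\leq s+2^{O(m^d)}D .
\end{align*}
We start from Example~\ref{start} and repeat this step $m^{d-1}$ times. All the loads are then at most $2^{O(m^d)}$, and hence so is the final size, while the number of states is at least $2^{m^{2d-1}}$. Proposition~\ref{realization} yields a constant $C_d$ such that
$$
N_d\bigl(2^{C_dm^d}\bigr)\geq2^{m^{2d-1}}
$$
for all $m\geq1$, and we conclude by taking the largest $m$ with $2^{C_dm^d}\leq n$.
\end{proof}

\begin{remark}
The function $S\mapsto-c_S(0)$ is a valuated matroid on $B$ in the sense of Dress and Wenzel \cite{dressw:92}, since it is given by the tropical maximal minors of a matrix (see \cite{finkr:15}). By \eqref{expand}, a translation amounts to adding the weight $2\langle y,t\rangle$ to each element $y\in B$. Theorem~\ref{spacethm} therefore shows that a valuated matroid on at most $n$ elements, with weights depending linearly on $d\geq2$ parameters, can have $\exp\bigl(c_d(\log n)^{2-1/d}\bigr)$ bases each of which is uniquely optimal for some value of the parameters. Thus the bound $O(n^{2d})$ for ordinary matroids has no polynomial counterpart in the valuated case.
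\end{remark}

\end{document}
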